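\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hel}{\mathsf H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\PH}{\mathcal P_{\rm H}}
\newcommand{\PB}{\mathcal P_{\rm Db}}
\newcommand{\PD}{\mathcal P_{\rm D}}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Optimality of Kernel Based Likelihood-free Tests under Hellinger Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A likelihood-free test decides which of two distributions generated a sample when both are known only through simulation. The required sample sizes are known when the two distributions are separated in total variation. For the Hellinger distance, which governs the classical problem with known likelihoods, Gerber and Polyanskiy left the question open. We answer it, up to constant factors, for H\"older densities of every smoothness $s$ and dimension $d$ that are allowed to vanish, and for bounded and arbitrary distributions on a finite alphabet. The optimal test uses a kernel embedding with two diverging scales, one for the difference between the densities and one for the local variance. As a consequence, the Hellinger detection boundary for two samples of size $n$ is $n^{-s(2s+d)/((s+d)(4s+d))}$. This is polynomially larger than the boundary $n^{-s/(2s+d)}$ for goodness-of-fit, although the two problems are equally hard in total variation. Maximizing the studentized statistic over the scales adapts to the smoothness and the separation at the cost of iterated logarithmic factors.
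\end{abstract}

\section{Introduction}

Deciding between two hypotheses is the most basic task of statistical inference. When both densities $p$ and $q$ are known, the number of observations it takes is of order $\Hel^{-2}(p,q)$, where
$$
\Hel^2(p,q)=\int(\sqrt p-\sqrt q)^2
$$
is the squared Hellinger distance. In particle physics, climate science and many other fields, however, the hypotheses are given by simulators whose likelihoods cannot be evaluated. It is then natural to ask how much simulated and experimental data are needed to distinguish hypotheses at Hellinger distance $\eps$. We study this question together with two close relatives. In each of them the densities belong to a given class $\Pcal$ and all observations are independent.

\paragraph{Likelihood-free tests.} We have simulations $X_1,\ldots,X_n\sim p$ and $Y_1,\ldots,Y_n\sim q$, and experimental data $Z_1,\ldots,Z_m\sim z$. The densities $p,q\in\Pcal$ are unknown and satisfy $\Hel(p,q)\ge\eps$. We test $H_0^{\rm LF}:z=p$ against $H_1^{\rm LF}:z=q$.

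\paragraph{Homogeneity tests.} From $n$ observations with density $p$ and $m\ge n$ observations with density $q$, we test $H_0^{\rm HOM}:p=q$ against $H_1^{\rm HOM}:\Hel(p,q)\ge\eps$.

\paragraph{Goodness-of-fit tests.} From $n$ observations with density $p$, we test $H_0^{\rm GOF}:p=p_0$ against $H_1^{\rm GOF}:\Hel(p,p_0)\ge\eps$, where $p_0\in\Pcal$ is known. The sample size needed for the least favorable $p_0$ is denoted by $n_{\rm GOF}$.
\bigskip

The likelihood-free problem goes back to \cite{ziv} and \cite{gutman}. A trade-off between $n$ and $m$ was found for large alphabets by \cite{hm}. With total variation in place of $\Hel$, \cite{gp} showed that for H\"older densities and for bounded discrete distributions the problem can be solved if and only if
\begin{equation}\label{eq:regular}
m\gtrsim\eps^{-2}\qquad\text{and}\qquad n\min\{n,m\}\gtrsim n_{\rm GOF}^2 .
\end{equation}
They also obtained a modified trade-off for arbitrary discrete distributions. Under Hellinger separation they determined $n_{\rm GOF}$ for H\"older smoothness $s\le1$, and they posed the complexities of the three problems above, over these three classes, as an open problem. The later work that we know of measures separation in total variation \citep{ghp,kps} or by a maximum mean discrepancy \citep{gjps}.

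Some special cases have been settled for arbitrary distributions on $k$ symbols. There $n_{\rm GOF}\asymp\sqrt k/\eps^2$, and testing homogeneity with \emph{equal} sample sizes takes $\min\{k^{2/3}\eps^{-8/3},k^{3/4}\eps^{-2}\}$ observations \citep{dk,dkw}. Unequal sample sizes have been treated in total variation \citep{bv,dk}. For smooth densities, the minimax theory of testing has mostly been developed in $L_t$ norms. See, e.g., \cite{ingster}, \cite{acps}, \cite{bw} and \cite{cc}.

In this paper we solve the problem of Gerber and Polyanskiy for all three classes. For H\"older densities on $[0,1]^d$, write $N=\max\{n,m\}$. We show that likelihood-free testing is possible if and only if
\begin{equation}\label{eq:main}
m\gtrsim\eps^{-2}\qquad\text{and}\qquad n\min\{n,m\}\gtrsim n_{\rm GOF}^2\max\left\{1,\ \eps^{-4}N^{-2s/(s+d)}\right\},
\end{equation}
where $n_{\rm GOF}\asymp\eps^{-2-d/s}$ for every $s>0$. Thus \eqref{eq:regular} fails under Hellinger separation, by a polynomial factor. The reason is that $\Hel$ gives a large weight to regions of low density, and these regions have to be located from the data.

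Our approach resembles that of \cite{ly}, who studied tests based on the maximum mean discrepancy \citep[MMD;][]{gretton} with a Gaussian kernel. They made two observations. When the scaling parameter diverges, the squared MMD becomes a proxy for the squared $L_2$ distance, and its unbiased estimate gives an optimal test. Moreover, the scale can be chosen by maximizing the statistic, provided that it is studentized first. We use the second idea for adaptation. Our statistic targets a \emph{weighted} $L_2$ distance whose weight is learned at a second, coarser scale. Because the weight can change rapidly near the zeros of a density, we localize with piecewise polynomials in place of a Gaussian profile.

Several other ingredients are borrowed. Reweighting by a pilot sample is the flattening device of \cite{hm} and \cite{dk}, and is related to the covariance regularized kernels of \cite{hsl}. The sample-split form of our statistic follows \cite{skr}. Our lower bound hides light regions among heavy ones, as \cite{batu} and \cite{dk} do with symbols, and perturbs them as in \cite{ingster} and \cite{gp}. What is new is the use of two different spatial scales in both bounds, and a construction of the weight that works for every smoothness without logarithmic loss.

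Section \ref{sec:lf} constructs the likelihood-free test and shows that it is optimal. Sections \ref{sec:hom} and \ref{sec:gof} treat homogeneity and goodness-of-fit, and Section \ref{sec:adapt} deals with adaptation. Section \ref{sec:disc} contains some remarks. The theorems are proved in Section \ref{sec:proof}, and two auxiliary lemmas in the appendix.

\section{Likelihood-free Test}\label{sec:lf}

The sample space is $[0,1]^d$ or $\{1,\ldots,k\}$. Densities and integrals are taken with respect to the uniform probability measure, and $|U|$ is the measure of a set $U$. For $M>1$ we consider the following classes.
\begin{itemize}
\item $\PH$: densities on $[0,1]^d$ whose H\"older norm of order $s>0$ is at most $M$. This norm is the maximum of the sup norms of the derivatives of order at most $\lceil s\rceil-1$ and the $(s-\lceil s\rceil+1)$-H\"older seminorms of the derivatives of order $\lceil s\rceil-1$.
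\item $\PB$: distributions on $\{1,\ldots,k\}$ with all probabilities at most $M/k$.
\item $\PD$: all distributions on $\{1,\ldots,k\}$.
\end{itemize}
Throughout, $\eps\in(0,1]$, $\alpha\in(0,1/2)$, $N=\max\{n,m\}$, and tests may be randomized. Our results are expressed through
\begin{equation}\label{eq:Lambda}
\Lambda_N=\frac{K}{\eps^4}\max\left\{1,\frac{A_N^2}{\eps^4}\right\},
\end{equation}
where $K$ and $A_N$ are given by
$$
\begin{array}{c|ccc}
&\PH&\PB&\PD\\ \hline
K&\eps^{-2d/s}&k&k\\
A_N&N^{-s/(s+d)}&\min\{1,k/N\}&\min\{\sqrt{k/N},k/N\}
\end{array}
$$

An informal calculation for $\PH$ explains \eqref{eq:Lambda}. Up to a factor of two, $\Hel^2(p,q)$ equals $\int(p-q)^2/(p+q)$. We therefore want a kernel whose squared MMD approximates $\int(p-q)^2/w$ with $w\approx p+q$. Differences of size $\eps^2$ matter, so the kernel must resolve about $K$ cells. On the other hand, a bump of height $A_N$ and width $A_N^{1/s}$ receives only about one of the $N$ observations, so $w$ cannot safely be taken below $A_N$. This reduces the signal from $\eps^2$ to $\eps^4/(\eps^2+A_N)$. Comparing it with a noise variance of $K/(n\min\{n,m\})$ leads to \eqref{eq:main}.

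We now give the construction. Let $V$ be the space of polynomials of degree less than $\bar s$, where $\bar s\ge s$ is fixed. On a finite alphabet, let $V$ consist of the constants. Put $r=\dim V$. A \emph{scale} is a triple $\theta=(\Qcal,\Ical,\tau)$, where $\Qcal$ is a coarse partition of the sample space, $\Ical$ is a fine partition that refines $\Qcal$, and $\tau>0$. On $[0,1]^d$ each partition consists of congruent dyadic cubes. On a finite alphabet both consist of singletons.

Assume $n\ge3$, and let $n_1=\lfloor n/3\rfloor$ and $m_1=\min\{m,n_1\}$. We set aside a pilot sample $W_1,\ldots,W_{N_0}$. If $m\le n$, then $N_0=n_1$ and $W_i$ is $X_{2n_1+i}$ or $Y_{2n_1+i}$ according to an independent fair coin. If $m>n$, the pilot sample is $Z_{m_1+1},\ldots,Z_m$. In both cases $N/5\le N_0\le N$. On each $Q\in\Qcal$, let $\hat f$ maximize
\begin{equation}\label{eq:mle}
\frac1{N_0}\sum_{i:W_i\in Q}\log u(W_i)-\int_Qu\qquad\text{over } u\in V\text{ with }u\ge\tau\text{ on }Q.
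\end{equation}
The maximizers form a nonempty compact convex set, and we take the one of least $L_2(Q)$ norm.

The estimate $\hat f$ may be much too small on thin sets that contain no observations. We enlarge it as follows. For a cell $U$ and a bounded function $v\ge0$ on $U$, define the \emph{envelope}
\begin{equation}\label{eq:env}
\Ecal_Uv(x)=\sup\left\{|u(x)|:\ u\in V,\ \int_U(|u|-v)_+\le\tau|U|\right\},\qquad x\in U.
\end{equation}
On a fine cell $I\subset Q$, our weight is $w=\Ecal_I(\Ecal_Q\hat f)$. Let $e_{I,1},\ldots,e_{I,r}$ be a basis of $V$ that is orthonormal for the inner product $\int_Iuu'/w$. The kernel is
$$
G_\theta(x,y)=\sum_{I\in\Ical}\mathbf 1\{x,y\in I\}\sum_{j=1}^r\frac{e_{I,j}(x)e_{I,j}(y)}{w(x)w(y)}.
$$
Finally, put
$$
\psi(x)=\frac1{n_1}\sum_{i=1}^{n_1}\{G_\theta(X_i,x)-G_\theta(Y_i,x)\},\qquad \xi_j=\psi(X_{n_1+j})-\psi(Z_j),\quad 1\le j\le m_1.
$$
Given the pilot sample, $\xi_j$ has mean zero under $H_0^{\rm LF}$. Under $H_1^{\rm LF}$ its mean is the squared MMD between $p$ and $q$. Our studentized statistic is
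$$
T_\theta=\frac{\sum_{j}\xi_j}{(\sum_j\xi_j^2)^{1/2}},
$$
with $0/0=0$. Its null behavior requires no assumption on the densities.

\begin{theorem}\label{th:null}
For any densities $p$ and $q$, any scale $\theta$ and any $x>0$, we have $\PP(T_\theta>x)\le e^{-x^2/2}$ whenever $z=p$.
\end{theorem}

Let $\Phi^{\rm LF}_{\theta,\alpha}$ be the test that rejects $H_0^{\rm LF}$ when $T_\theta>\sqrt{2\log(1/\alpha)}$. It has level $\alpha$ in finite samples. In what follows, constants may depend on $\alpha,s,\bar s,d$ and $M$, but never on $k,\eps,n$ or $m$.

\begin{theorem}\label{th:power}
Let $\Pcal\in\{\PH,\PB,\PD\}$. There is a constant $C$ such that, if
$$
m\ge C\eps^{-2}\qquad\text{and}\qquad n\min\{n,m\}\ge C\Lambda_N,
$$
then for a scale $\theta$ that does not depend on $p$ or $q$, both error probabilities of $\Phi^{\rm LF}_{\theta,\alpha}$ are at most $\alpha$ for all $p,q\in\Pcal$ with $\Hel(p,q)\ge\eps$.
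\end{theorem}

For the converse we need the class to \emph{allow zeros}. For $\PH$ this means that some density of H\"older norm less than $M$ vanishes on a subcube, which is the case for all $M\ge M_0(s,d)$. For the discrete classes it means that some member omits two symbols, that is, $k\ge2M/(M-1)$ for $\PB$ and $k\ge3$ for $\PD$. A condition of this kind is unavoidable, because for densities bounded away from zero and infinity $\Hel$ is equivalent to the $L_2$ distance.

\begin{theorem}\label{th:lower}
Let $\Pcal\in\{\PH,\PB,\PD\}$ allow zeros. There are constants $c,\eps_0>0$ such that, if $\eps\le\eps_0$ and
$$
m\le c\eps^{-2}\qquad\text{or}\qquad n\min\{n,m\}\le c\Lambda_N,
$$
then no test of $H_0^{\rm LF}$ against $H_1^{\rm LF}$ has both worst-case error probabilities at most $1/3$.
\end{theorem}

Theorems \ref{th:power} and \ref{th:lower} determine the feasible pairs $(n,m)$ up to constant factors. For $\PH$, let $n_*=\eps^{-2(s+d)/s}$. In the range $m\le n\le n_*$, the number of experimental observations needed is
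$$
m\asymp\eps^{-2}\left(n_*/n\right)^{(3s+d)/(s+d)},
$$
whereas \eqref{eq:regular} would give the exponent one. Both formulas reach $m\asymp\eps^{-2}$ at $n\asymp n_*$, but a shortage of simulations is more costly under Hellinger separation.

\section{Test for Homogeneity}\label{sec:hom}

Theorem \ref{th:null} does not require $p\ne q$, so the same statistic can test homogeneity. Given $X_1,\ldots,X_n\sim p$ and $Y_1,\ldots,Y_m\sim q$ with $m\ge n$, use the first $\lfloor n/2\rfloor$ observations of each sample as simulations, and the last $\lfloor m/2\rfloor$ of the $Y_i$ as experimental data. Denote the resulting test by $\Phi^{\rm HOM}_{\theta,\alpha}$.

\begin{theorem}\label{th:hom}
Let $\Pcal\in\{\PH,\PB,\PD\}$ and $m\ge n$. There are constants $C,c,\eps_0>0$ such that:
\begin{enumerate}
\item[(i)] If $n^2\ge C\Lambda_m$, then for a suitable scale both worst-case error probabilities of $\Phi^{\rm HOM}_{\theta,\alpha}$ are at most $\alpha$.
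\item[(ii)] If $\Pcal$ allows zeros, $\eps\le\eps_0$ and $n^2\le c\Lambda_m$, then no test of $H_0^{\rm HOM}$ against $H_1^{\rm HOM}$ has both worst-case error probabilities at most $1/3$.
\end{enumerate}
\end{theorem}

For $m=n$, solving $n^2\asymp\Lambda_n$ gives the sample complexities
$$
\PH:\ \eps^{-\frac{(s+d)(4s+d)}{s(2s+d)}},\qquad
\PB:\ \min\left\{\frac{k^{1/2}}{\eps^4},\frac{k^{3/4}}{\eps^2}\right\},\qquad
\PD:\ \min\left\{\frac{k^{2/3}}{\eps^{8/3}},\frac{k^{3/4}}{\eps^2}\right\}.
$$
The last of these is the result of \cite{dk} and \cite{dkw}. To put the first in perspective, note that $\|p-q\|_{L_2}\ge\Hel^2(p,q)$. Combining this inequality with a test that is optimal in $L_2$ gives only the bound $\eps^{-4-d/s}$.

\section{Test for Goodness-of-fit}\label{sec:gof}

When $p_0$ is known, we can simulate a second sample of any size from it and apply $\Phi^{\rm HOM}_{\theta,\alpha}$.

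\begin{theorem}\label{th:gof}
Let $\Pcal=\PH$, with any $s>0$. There are constants $C,c,\eps_0>0$ such that:
\begin{enumerate}
\item[(i)] If $n\ge C\eps^{-2-d/s}$, then for every $p_0\in\PH$ some test of $H_0^{\rm GOF}$ against $H_1^{\rm GOF}$ has both worst-case error probabilities at most $\alpha$.
\item[(ii)] If $\PH$ allows zeros, $\eps\le\eps_0$ and $n\le c\eps^{-2-d/s}$, then for some $p_0\in\PH$ no test has both at most $1/3$.
\end{enumerate}
\end{theorem}

The lower bound, and the upper bound for $s\le1$, are due to \cite{gp}. The new part is the upper bound for $s>1$. Since $(s+d)(4s+d)=(2s+d)^2+sd$, homogeneity is polynomially harder than goodness-of-fit for all $s$ and $d$. For Lipschitz densities on $[0,1]$, the two complexities are $\eps^{-10/3}$ and $\eps^{-3}$.

\section{Adaptation}\label{sec:adapt}

For $\PH$, the scale in Theorem \ref{th:power} depends on $s$, $M$ and $\eps$, which are usually unknown. Following \cite{ly}, we maximize the studentized statistic. Let $\Theta$ be the set of scales whose cubes have side at least $N^{-2}$ and whose $\tau$ is an integer power of two in $[1/N,N]$. The test $\Phi^{\rm LF(adapt)}$ rejects $H_0^{\rm LF}$ when
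$$
\max_{\theta\in\Theta}T_\theta>\sqrt{2\log(|\Theta|/\alpha)},
$$
where $|\Theta|$ is the number of scales. Its only tuning parameters are $\alpha$ and $\bar s$. Write $\ell_N=\max\{1,\log\log N\}$.

\begin{theorem}\label{th:adapt}
For every $s\in(0,\bar s]$ and $M>1$ there is a constant $C$ such that both worst-case error probabilities of $\Phi^{\rm LF(adapt)}$ over $\PH$ are at most $\alpha$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m\le n$, $m\ge C\ell_N\eps^{-2}$ and $nm\ge C\ell_N\Lambda_N$;
\item[(ii)] $m>n$ and $n^2\ge C\ell_N^2\Lambda_N$.
\end{enumerate}
The bound on the type I error holds for arbitrary $p$ and $q$.
\end{theorem}

If we split two samples of size $n$ as in Section \ref{sec:hom}, case (i) gives a homogeneity test with detection boundary of order
$$
(\log\log n)^{\frac{s}{8s+2d}}\ n^{-\frac{s(2s+d)}{(s+d)(4s+d)}}
$$
for all $s\le\bar s$ at once.

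\section{Concluding Remarks}\label{sec:disc}

We have found the sample sizes needed for likelihood-free, homogeneity and goodness-of-fit testing under Hellinger separation. For smooth densities the answer involves two resolutions. The separation determines how finely the densities must be compared, and the largest available sample determines how finely the weight in that comparison can be learned. The gap between the two produces the extra factor in \eqref{eq:main}.

The results also show that the principle of \cite{ly}, to let the scale diverge and to studentize before maximizing, extends to a distance that depends on the unknown densities. We have not determined the sharp dependence on $\alpha$, or whether the iterated logarithms in Theorem \ref{th:adapt} are necessary. Nor have we studied the numerical performance of the test.

\section{Proofs}\label{sec:proof}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ of the kind described in Section \ref{sec:lf}, and $a\asymp b$ if $a\lesssim b\lesssim a$. We put $\delta=\eps^2$ and $\Delta=p-q$. Note that $\Lambda_N\ge K/\delta^2\ge1$.

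\begin{proof}[Proof of Theorem \ref{th:null}]
This is the argument of \cite{efron}. The function $\psi$ is independent of the pairs $(X_{n_1+j},Z_j)$, $j\le m_1$. If $z=p$, then given $\psi$ the $\xi_j$ are independent and symmetric. Given also their absolute values, $T_\theta$ is a sum of independent random signs whose squared coefficients add up to at most one. Hoeffding's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:power}]
Let $z=q$, so that the pilot sample has density $f=(p+q)/2$ if $m\le n$, and $f=q$ otherwise. In both cases $f\in\Pcal$ and $f\le p+q$. We shall find a scale $\theta$ such that, for every $x\ge1$, we have $\PP(T_\theta\le x)\le\alpha$ whenever
\begin{equation}\label{eq:general}
\begin{cases}
m\ge Cx^2/\delta\ \text{ and }\ nm\ge Cx^2\Lambda_N,&\text{if }m\le n,\\
n^2\ge Cx^4\Lambda_N,&\text{if }m>n.
\end{cases}
\end{equation}
The theorem follows from this with $x=\sqrt{2\log(1/\alpha)}$, and from Theorem \ref{th:null}.

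\paragraph{Choosing the scale.} Let $D$ and $J$ be the numbers of coarse and fine cells, and let
$$
B=\sum_{I\in\Ical}\sup_I\left(\frac f{f+\tau}\right)^2.
$$
Let $\kappa\in(0,1]$ be a constant depending only on $r$ and $\alpha$, to be fixed below. We choose $\theta$ so that:
\begin{itemize}
\item[(S1)] $\tau\ge\max\{\delta,D/N_0\}$.
\item[(S2)] On each coarse cell, $f$ is uniformly within $\tau$ of an element of $V$. On each fine cell, $\Delta$ is uniformly within $\kappa\delta$ of an element of $V$.
\item[(S3)] $J\lesssim K$, $\tau\lesssim\delta+K/N$ and $B\tau^2/\delta^4\lesssim\Lambda_N$.
\end{itemize}

For $\PH$, Taylor's theorem gives a constant $C_M\ge1$ such that on a cube of side $h$ every member of the class is within $C_Mh^s$ of $V$. Let the fine side $h_0$ be the largest integer power of two with $2C_Mh_0^s\le\kappa\delta$. Let the coarse side $h_1$ be the larger of $h_0$ and the largest integer power of two not exceeding $N^{-1/(s+d)}$. Let $\tau$ be the smallest integer power of two that is at least $\max\{\delta,D/N_0,C_Mh_1^s\}$. Then (S1) and (S2) hold, $B\le J\lesssim K$, and $\tau\lesssim\delta+A_N$. If $A_N\ge\delta$, then $A_N=A_N^{-d/s}/N\le K/N$. This proves (S3).

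On a finite alphabet, $D=J=k$ and (S2) is trivial. Take $\tau=\max\{\delta,k/N_0\}$. Only the last part of (S3) needs checking. If $\tau=\delta$, it follows from $B\le k$. Otherwise $\tau\asymp k/N$. For $\PB$ we have $f\le M$, so $B\tau^2\le k\min\{\tau^2,M^2\}$. For $\PD$ we have $B\le\sum_if(i)/\tau=k/\tau$, so $B\tau^2\le k\min\{\tau^2,\tau\}$. In either case $B\tau^2\lesssim kA_N^2$, as required.

\paragraph{Controlling the weight.} By (S2) there is a deterministic function $f^\circ$, equal to an element of $V$ on each coarse cell, with
$$
f+\tau\le f^\circ\le f+3\tau.
$$
We need two lemmas, which are proved in the appendix.

\begin{lemma}\label{le:env}
Let $U$ be a cell and let $v,v'\ge0$ be bounded functions on $U$.
\begin{enumerate}
\item[(a)] $\Ecal_Uv$ is bounded and at least $\tau$. If $u\in V$ and $|u|\le v$ on $U$, then $|u|\le\Ecal_Uv$ on $U$.
\item[(b)] $\int_U(\Ecal_Uv-rv)_+\le r\tau|U|$.
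\item[(c)] If $\rho\ge1$ and $\int_U(v-\rho v')_+\le(\rho-1)\tau|U|$, then $\Ecal_Uv\le\rho\,\Ecal_Uv'$.
\item[(d)] For every $u\in V$, $\ \sup_U(u/\Ecal_Uv)^2\le\frac{r}{\tau|U|}\int_Uu^2/\Ecal_Uv$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:pilot}
For each $Q\in\Qcal$, the variable
$$
R_Q=\frac1{\tau|Q|}\int_Q\frac{(\hat f-f^\circ)^2}{\hat f+f^\circ}
$$
satisfies $\EE R_Q^2\le C(r)$, where $C(r)$ depends only on $r$.
\end{lemma}

Let $w^\circ=\Ecal_I(\Ecal_Qf^\circ)$ on $I\subset Q$. Applying Lemma \ref{le:env}(a) twice gives $w^\circ\ge f^\circ$. Applying part (b) twice gives $\int(w^\circ-r^2f^\circ)_+\le(r+r^2)\tau$. Hence
\begin{equation}\label{eq:wo}
w^\circ\ge f+\tau,\qquad\int(w^\circ-r^2f)_+\le5r^2\tau.
\end{equation}
Put $\rho_Q=2+3R_Q$. For positive $a$ and $b$ we have $(a-2b)_+\le3(a-b)^2/(a+b)$. Therefore $\int_Q(\hat f-\rho_Qf^\circ)_+\le(\rho_Q-1)\tau|Q|$, and the same holds with $\hat f$ and $f^\circ$ exchanged. Lemma \ref{le:env}(c), applied first on $Q$ and then on $I$, yields
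\begin{equation}\label{eq:comp}
w^\circ/\rho_Q\le w\le\rho_Qw^\circ\qquad\text{on }Q.
\end{equation}
Let $S_Q=\int_Q\Delta^2/w^\circ$ and $S=\sum_QS_Q$. These are deterministic. By Lemma \ref{le:pilot} and Markov's inequality, there is $C_1=C_1(r,\alpha)\ge1$ such that, with probability at least $1-\alpha/2$,
\begin{equation}\label{eq:good}
\sum_Q\rho_Q^2S_Q\le C_1S,\qquad\sum_Q\rho_Q^2\sum_{I\subset Q}\sup_I\left(\frac f{f+\tau}\right)^2\le C_1B.
\end{equation}
From now on we condition on a pilot sample for which \eqref{eq:good} holds.

\paragraph{Bounding the signal.} Let $b=|\Delta|/(p+q)\le1$, with $0/0=0$, and let $\bar\delta=\int b|\Delta|=\int b^2(p+q)$. Then $\bar\delta\ge\Hel^2(p,q)\ge\delta$. By the Cauchy--Schwarz inequality, \eqref{eq:wo} and $f\le p+q$,
$$
\bar\delta^2\le S\int b^2w^\circ\le r^2S(\bar\delta+5\tau).
$$
Since $y^2/(y+5\tau)$ increases with $y>0$, and $\tau\ge\delta$, we get $S\ge\delta^2/(6r^2\tau)$. Next, \eqref{eq:comp} and \eqref{eq:good} show that $\int\Delta^2/w$ and $\int\Delta^2w/(w^\circ)^2$ are both at most $C_1S$. Their product is at least $S^2$, so
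\begin{equation}\label{eq:Sw}
S/C_1\le\int\Delta^2/w\le C_1S.
\end{equation}

Write $G_\theta(x,y)=\phi(x)^\top\phi(y)$, where $\phi$ has coordinates $\mathbf 1_Ie_{I,j}/w$. Let $\beta=\int\phi\Delta$, so that $\gamma^2=\|\beta\|^2$ is the squared MMD. The block $\beta_I$ consists of the coefficients of the orthogonal projection of $\Delta$ onto $V$ in $L_2(I,1/w)$. By (S2) and $w\ge\tau$,
$$
\gamma^2=\int\frac{\Delta^2}w-\sum_I\min_{u\in V}\int_I\frac{(\Delta-u)^2}w\ge\frac S{C_1}-\frac{\kappa^2\delta^2}\tau.
$$
We now fix $\kappa^2=1/(12r^2C_1)$, which makes the last term at most $S/(2C_1)$. Thus
\begin{equation}\label{eq:signal}
\gamma^2\asymp\int\Delta^2/w\asymp S\gtrsim\delta^2/\tau.
\end{equation}

\paragraph{Bounding the noise.} For a density $g$, let $\Sigma_g=\int\phi\phi^\top g$. This matrix is block diagonal, with one $r\times r$ block for each fine cell. By orthonormality, \eqref{eq:wo} and \eqref{eq:comp}, the block of $\Sigma_f$ for $I\subset Q$ has operator norm at most
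$$
\sup_I\frac fw\le\rho_Q\sup_I\frac f{f+\tau}\le\rho_Q.
$$
Also $\sum_{I\subset Q}\|\beta_I\|^2\le\int_Q\Delta^2/w\le\rho_QS_Q$. With $\|\cdot\|_F$ denoting the Frobenius norm, \eqref{eq:good} and \eqref{eq:signal} therefore give
\begin{equation}\label{eq:Sf}
\|\Sigma_f\|_F^2\lesssim B,\qquad\beta^\top\Sigma_f\beta\lesssim\gamma^2.
\end{equation}
Lemma \ref{le:env}(d) on the cell $I$ containing $x$ shows that
$$
G_\theta(x,x)=\sup\left\{\frac{u(x)^2}{w(x)^2}:u\in V,\ \int_I\frac{u^2}w=1\right\}\le\frac{rJ}\tau .
$$
Applying Bessel's inequality to each of the functions $\Delta e_{I,i}/w$, we obtain
\begin{equation}\label{eq:diff}
\|\Sigma_p-\Sigma_q\|_F^2=\sum_{I,i,j}\left(\int_I\frac{\Delta e_{I,i}}w\frac{e_{I,j}}w\right)^2\le\int G_\theta(x,x)\frac{\Delta^2(x)}{w(x)}\,dx\lesssim\frac J\tau\gamma^2.
\end{equation}
Let $\Sigma=\Sigma_p+\Sigma_q$. It equals $2\Sigma_f$ if $m\le n$, and $2\Sigma_f+(\Sigma_p-\Sigma_q)$ otherwise. In both cases, \eqref{eq:signal}--\eqref{eq:diff} and (S3) imply
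\begin{equation}\label{eq:quad}
\frac{\|\Sigma\|_F^2}{\gamma^4}\lesssim\frac{B\tau^2}{\delta^4}+\frac J{\delta^2}\lesssim\Lambda_N.
\end{equation}
If $m\le n$, then $N=n$, and \eqref{eq:Sf} and (S3) give $\beta^\top\Sigma\beta/\gamma^4\lesssim\tau/\delta^2\lesssim1/\delta+K/(n\delta^2)$. If $m>n$, we use $\beta^\top\Sigma\beta\le\gamma^2\|\Sigma\|_F$. Hence
\begin{equation}\label{eq:lin}
\frac{\beta^\top\Sigma\beta}{\gamma^4}\lesssim
\begin{cases}1/\delta+\Lambda_N/n,&m\le n,\\ \sqrt{\Lambda_N},&m>n.\end{cases}
\end{equation}

\paragraph{Bounding the studentized statistic.} Let $\Sigma_0$ be the covariance matrix of $\phi(X_1)-\phi(Y_1)$. Then $0\preceq\Sigma_0\preceq\Sigma$, so ${\rm tr}(\Sigma_0^2)\le\|\Sigma\|_F^2$. The average $\bar\xi$ of the $\xi_j$ is the inner product of two independent vectors with mean $\beta$ and covariances $\Sigma_0/n_1$ and $\Sigma_0/m_1$. Consequently $\EE\bar\xi=\gamma^2$ and
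$$
{\rm var}(\bar\xi)=\left(\frac1{n_1}+\frac1{m_1}\right)\beta^\top\Sigma_0\beta+\frac{{\rm tr}(\Sigma_0^2)}{n_1m_1}\le\frac v{m_1},\qquad v:=2\beta^\top\Sigma\beta+\frac{\|\Sigma\|_F^2}{n_1}.
$$
The same computation with a single pair gives $\EE\xi_1^2\le\gamma^4+v$. Suppose that
\begin{equation}\label{eq:final}
m_1>16\alpha^{-1}x^2(1+v/\gamma^4).
\end{equation}
By the inequalities of Chebyshev and Markov, each of the events
$$
\bar\xi\ge\gamma^2/2,\qquad m_1^{-1}\sum_j\xi_j^2\le4(\gamma^4+v)/\alpha
$$
fails with probability at most $\alpha/4$. When both hold, $T_\theta>x$. Since $n_1\asymp n$ and $m_1\asymp\min\{n,m\}$, the bounds \eqref{eq:quad} and \eqref{eq:lin} show that \eqref{eq:general} with a large enough $C$ implies \eqref{eq:final}. Adding the probability that \eqref{eq:good} fails completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We construct a random pair of densities, bound the information in a Poisson version of the experiment, and then return to fixed sample sizes.

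\paragraph{Constructing the prior.} We use a background density $g_0$ and $D$ disjoint blocks of equal measure on which $g_0$ vanishes. Block $i$ supports a function $\chi_i$ with $0\le\chi_i\le1$. The set $\{\chi_i=1\}$ contains the disjoint supports of $L$ functions $\eta_{i1},\ldots,\eta_{iL}$ with
$$
|\eta_{il}|\le1,\qquad\int\eta_{il}=0,\qquad\int\eta_{il}^2=\omega.
$$
Put $J=DL$, so that $\omega\le1/J$. In each construction below $J\omega\ge c_1$, where $c_1>0$ is a constant. Set $\lambda=36\delta/c_1$ and $\pi_0=1/200$, and take $\eps_0$ so small that $\lambda\le1/2$.

Given a level $t\ge\lambda$ and a probability $\pi\le\pi_0$, let $\zeta_i$ be Bernoulli$(\pi)$ variables and $\sigma_{il}$ uniform signs, all independent. Call block $i$ \emph{heavy} if $\zeta_i=1$ and \emph{light} otherwise. Define
$$
g=g_0+\sum_i\{t\zeta_i+\lambda(1-\zeta_i)\}\chi_i,\qquad g_\sigma=g+\lambda\sum_i(1-\zeta_i)\sum_l\sigma_{il}\eta_{il}.
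$$
These functions are nonnegative and have the same integral, which is at least one. Let $\bar g$ and $\bar g_\sigma$ be the densities obtained by normalizing them.

For $\PH$, let $g_0$ have norm less than $M$ and vanish on a subcube. For a small constant $c_0\le1$, decrease $\eps_0$ so that $\lambda\le c_0$, and put
$$
t=\max\{\lambda,c_0A_N\},\qquad\pi=\pi_0,\qquad a=\lceil(c_0/t)^{1/s}\rceil,\qquad a'=\lceil(t/\lambda)^{1/s}\rceil.
$$
Divide the subcube into $D=a^d$ congruent blocks. Let $\chi_i$ be a rescaled copy of a fixed smooth bump, supported in the interior of block $i$ and equal to one on the concentric cube of half the side. Divide this inner cube into $L=(a')^d$ congruent cubes. In the interior of each, place a rescaled copy $\eta_{il}$ of a fixed nonzero smooth function that has compact support and mean zero and is bounded by one. Then $J\omega$ is a constant that depends only on the subcube and this function, and $J\asymp K$. Since $ta^s\le2^sc_0$ and $\lambda(aa')^s\le4^sc_0$, the H\"older norms of $g-g_0$ and $g_\sigma-g_0$ are at most a fixed multiple of $c_0$. Hence $\bar g,\bar g_\sigma\in\PH$ if $c_0$ is small enough.

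For $\PB$, take $D=\lfloor k(M-1)/(2M)\rfloor\asymp k$ pairs of symbols as blocks, and let $g_0$ be uniform on the other symbols, so that $g_0\le M$. Let $L=1$, let $\chi_i$ be the indicator of the $i$th pair, and let $\eta_{i1}$ take the values $1$ and $-1$ on it. Put
$$
t=\max\{\lambda,\min\{1,k/N\}\},\qquad\pi=\pi_0.
$$
Then $\bar g,\bar g_\sigma\in\PB$. For $\PD$, use the same blocks with $M=3$, and put
$$
t=\max\{\lambda,k/N\},\qquad\pi=\pi_0\min\{1,N/k\}.
$$

In all three cases, $\pi t\le\pi_0$ and
\begin{equation}\label{eq:match}
\pi Jt^2/\lambda^4\asymp\Lambda_N.
\end{equation}
Furthermore,
\begin{equation}\label{eq:dich}
t>\lambda\ \Longrightarrow\ Nt\lesssim D,\qquad\qquad t=\lambda\ \Longrightarrow\ N\gtrsim K/\delta\ \text{ and }\ \Lambda_N\asymp K/\delta^2.
\end{equation}
By Markov's inequality, outside an event of probability $3\pi_0$, at least half of the blocks are light and the heavy blocks have total mass at most one. In that case $\int g\le3$. Since $y^2/6\le(\sqrt{1+y}-1)^2\le y^2$ for $|y|\le1$, we then have
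\begin{equation}\label{eq:sep}
\delta\le\lambda J\omega/36\le\Hel^2(\bar g,\bar g_\sigma)\le\lambda.
\end{equation}

\paragraph{Comparing Poisson experiments.} For $\nu_1,\nu_2,\nu_3\ge0$, consider three Poisson processes that are independent given $(\zeta,\sigma)$. Let $P_0$ be their joint law, averaged over $(\zeta,\sigma)$, when the intensities are $(\nu_1g_\sigma,\nu_2g,\nu_3g)$. Define $P_1$ in the same way with intensities $(\nu_1g_\sigma,\nu_2g_\sigma,\nu_3g)$. We claim that their total variation distance satisfies
\begin{equation}\label{eq:tv}
{\rm TV}^2(P_0,P_1)\le e^{\Gamma_1+\Gamma_2}\,\frac{\nu_2(\nu_1+\nu_2)\lambda^4}{\pi Jt^2},
\end{equation}
where
$$
\Gamma_1=\frac{(\nu_1+\nu_2+\nu_3)(t-\lambda)^2}{tD},\qquad\Gamma_2=\frac{(\nu_1+\nu_2)^2\lambda^4}{DJt^2}.
$$

Both laws are products over the blocks and the background, and they agree on the background. On one block, $P_j$ has the form $\pi F+(1-\pi)F_j$. Here $F$ is the law given that the block is heavy, which does not depend on $j$, and $F_j\ll F$ is the law given that it is light. The squared Hellinger distance between the two laws on this block is at most
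$$
\pi^{-1}\int(dF_1/dF-dF_0/dF)^2\,dF.
$$
If $\Pi_u$ denotes the law of a Poisson process with intensity $u$, then
$$
\int\frac{d\Pi_u}{d\Pi_{u_0}}\frac{d\Pi_{u'}}{d\Pi_{u_0}}\,d\Pi_{u_0}=\exp\int\frac{(u-u_0)(u'-u_0)}{u_0}
$$
whenever $u$ and $u'$ are bounded by a multiple of $u_0$. We apply this to the $j$th process on block $i$, with $u_0=\nu_jt\chi_i$ and with two light intensities built from independent signs $\sigma$ and $\sigma'$. Each $\eta_{il}$ has mean zero and is supported where $\chi_i=1$. So the exponent is
$$
\nu_j\frac{(t-\lambda)^2}t\int\chi_i+\nu_jy\sum_l\sigma_{il}\sigma'_{il},\qquad y:=\frac{\lambda^2\omega}t\le\frac{\lambda^2}{Jt},
$$
where the second term is absent unless both intensities are perturbed. Averaging over the signs and using $\int\chi_i\le1/D$, we find
$$
\int(dF_1/dF-dF_0/dF)^2\,dF\le e^{\Gamma_1}\left\{\cosh^L((\nu_1+\nu_2)y)-\cosh^L(\nu_1y)\right\}.
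$$
For $x\ge0$, the derivative of $\cosh^Lx$ is at most $Lxe^{Lx^2/2}$. The expression in braces is therefore at most $Ly^2\nu_2(\nu_1+\nu_2)e^{\Gamma_2}$. Since ${\rm TV}\le\Hel$ and $\Hel^2$ is subadditive over products, summing over the $D$ blocks proves \eqref{eq:tv}.

We use \eqref{eq:tv} in two situations.
\begin{itemize}
\item[(I)] $\nu_1=0$, $\nu_2=100n$, $\nu_3\le200N$, and $n^2\le c\Lambda_N$.
\item[(II)] $\nu_1=\nu_3=100n$, $\nu_2=100m$, $m\le n$, $t>\lambda$, and $nm\le c\Lambda_N$.
\end{itemize}
In both, $\Gamma_1\lesssim1$ by \eqref{eq:dich}. In (I), $\Gamma_2\lesssim c$ by \eqref{eq:match}. In (II), $n=N\lesssim D/t$, so $\Gamma_2\lesssim D\lambda^4/(Jt^4)\le1$. By \eqref{eq:match} and \eqref{eq:tv}, a small enough $c$ therefore ensures in both situations that
\begin{equation}\label{eq:tenth}
{\rm TV}(P_0,P_1)\le1/10.
\end{equation}

\paragraph{Returning to fixed sample sizes.} A Poisson process with intensity $100ng$ or $100ng_\sigma$ has at least $n$ points, except with probability at most $100/99^2$, by Chebyshev's inequality. Given $(\zeta,\sigma)$ and their number, the points in random order are independent draws from the normalized density. Any test with fixed sample sizes can thus be run on at most three such processes. Suppose that both of its worst-case error probabilities are at most $1/3$. Under the prior, each error probability is then at most $1/3+300/99^2+3\pi_0<2/5$, where the last term accounts for the failure of \eqref{eq:sep}. The laws of the processes under the two hypotheses must therefore be more than $1/5$ apart in total variation. We now go through the cases of the theorem.

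Suppose first that $m\le c/\delta$. Fix one pair $(p,q)$ satisfying \eqref{eq:sep}. The simulations have the same law under both hypotheses, and the two laws of $Z_1,\ldots,Z_m$ are within $\sqrt{m\lambda}$ in total variation. This is less than $1/3$ for small $c$, which proves the claim in this case.

Suppose next that $m\le n$ and $nm\le c\Lambda_N$. If $t=\lambda$, then \eqref{eq:dich} gives $m\lesssim c/\delta$, and after decreasing $c$ we are in the first case. If $t>\lambda$, take $p=\bar g_\sigma$ and $q=\bar g$. The two hypotheses lead to the laws $P_1$ and $P_0$ of (II), and \eqref{eq:tenth} applies.

Finally, suppose that $m>n$ and $n^2\le c\Lambda_N$. Take $(p,q,z)=(\bar g,\bar g_\sigma,\bar g)$ under $H_0^{\rm LF}$, and $(p,q,z)=(\bar g_\sigma,\bar g,\bar g)$ under $H_1^{\rm LF}$. Apply (I) with $\nu_3=100(n+m)$, splitting the third process at random into two. It shows that each of the two laws is within $1/10$ of the law for $(\bar g,\bar g,\bar g)$. They are therefore within $1/5$ of each other.
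\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hom}]
For part (i), the level follows from Theorem \ref{th:null}. Under the alternative we are in the situation of $H_1^{\rm LF}$, with sample sizes $\lfloor n/2\rfloor\le\lfloor m/2\rfloor$. We have $\Lambda_{\lfloor m/2\rfloor}\asymp\Lambda_m$ and $m\ge n\ge\sqrt C/\delta$, so Theorem \ref{th:power} applies when $C$ is large.

For part (ii), use the prior in the proof of Theorem \ref{th:lower}. Take $(p,q)=(\bar g,\bar g)$ under the null and $(p,q)=(\bar g_\sigma,\bar g)$ under the alternative. This is situation (I) with $\nu_3=100m$. The claim follows from \eqref{eq:tenth} and the same passage to fixed sample sizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gof}]
Choose an integer $m\ge\max\{n,K/\delta\}$, so that $A_m\le\delta$ and $\sqrt{\Lambda_m}=\eps^{-2-d/s}$. For part (i), simulate $m$ observations from $p_0$ and apply Theorem \ref{th:hom}(i). For part (ii), the prior with $N=m$ has $t=\lambda$, so $g$ is not random. Take $p_0=\bar g$, let $p=\bar g_\sigma$ under the alternative, and argue as before using (I) with $\nu_3=0$.
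\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adapt}]
Theorem \ref{th:null} and a union bound control the type I error. Since $|\Theta|\le(1+2\log_2N)^3$, the threshold $x=\sqrt{2\log(|\Theta|/\alpha)}$ satisfies $1\le x^2\lesssim\ell_N$. Each of (i) and (ii) thus implies \eqref{eq:general} when $C$ is large.

It remains to check that the scale chosen in the proof of Theorem \ref{th:power} belongs to $\Theta$. Both (i) and (ii) give $N^2\ge CK/\delta^2$. For large $C$ it follows that $J\le N^2$, so $h_1\ge h_0=J^{-1/d}\ge N^{-2}$. It also follows that $\tau\ge\delta\ge1/N$. Finally, $\tau\lesssim1$ and $N\ge\sqrt C$, so $\tau\le N$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Arias-Castro et al.(2018)]{acps} E. Arias-Castro, B. Pelletier and V. Saligrama. Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. \emph{Journal of Nonparametric Statistics}, 30, 2018.
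\bibitem[Balakrishnan and Wasserman(2019)]{bw} S. Balakrishnan and L. Wasserman. Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. \emph{Annals of Statistics}, 47, 2019.
\bibitem[Batu et al.(2013)]{batu} T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith and P. White. Testing closeness of discrete distributions. \emph{Journal of the ACM}, 60, 2013.
\bibitem[Bhattacharya and Valiant(2015)]{bv} B. B. Bhattacharya and G. Valiant. Testing closeness with unequal sized samples. In \emph{NeurIPS}, 2015.
\bibitem[Chhor and Carpentier(2021)]{cc} J. Chhor and A. Carpentier. Goodness-of-fit testing for H\"older-continuous densities: sharp local minimax rates. arXiv:2109.04346, 2021.
\bibitem[Daskalakis et al.(2018)]{dkw} C. Daskalakis, G. Kamath and J. Wright. Which distribution distances are sublinearly testable? In \emph{SODA}, 2018.
\bibitem[Diakonikolas and Kane(2016)]{dk} I. Diakonikolas and D. M. Kane. A new approach for testing properties of discrete distributions. In \emph{FOCS}, 2016.
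\bibitem[Efron(1969)]{efron} B. Efron. Student's $t$-test under symmetry conditions. \emph{Journal of the American Statistical Association}, 64, 1969.
\bibitem[Gerber et al.(2023a)]{ghp} P. R. Gerber, Y. Han and Y. Polyanskiy. Minimax optimal testing by classification. In \emph{COLT}, 2023.
\bibitem[Gerber et al.(2023b)]{gjps} P. R. Gerber, T. Jiang, Y. Polyanskiy and R. Sun. Kernel-based tests for likelihood-free hypothesis testing. In \emph{NeurIPS}, 2023.
\bibitem[Gerber and Polyanskiy(2024)]{gp} P. R. Gerber and Y. Polyanskiy. Likelihood-free hypothesis testing. \emph{IEEE Transactions on Information Theory}, 70, 2024. arXiv:2211.01126.
\bibitem[Gretton et al.(2012)]{gretton} A. Gretton, K. M. Borgwardt, M. J. Rasch, B. Sch\"olkopf and A. Smola. A kernel two-sample test. \emph{Journal of Machine Learning Research}, 13, 2012.
\bibitem[Gutman(1989)]{gutman} M. Gutman. Asymptotically optimal classification for multiple tests with empirically observed statistics. \emph{IEEE Transactions on Information Theory}, 35, 1989.
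\bibitem[Hagrass et al.(2024)]{hsl} O. Hagrass, B. K. Sriperumbudur and B. Li. Spectral regularized kernel two-sample tests. \emph{Annals of Statistics}, 52, 2024.
\bibitem[Huang and Meyn(2012)]{hm} D. Huang and S. Meyn. Classification with high-dimensional sparse samples. In \emph{ISIT}, 2012.
\bibitem[Ingster(1987)]{ingster} Yu. I. Ingster. Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics. \emph{Theory of Probability and Its Applications}, 31, 1987.
\bibitem[Kumar et al.(2026)]{kps} G. Kumar, Y. Pote and J. Scarlett. Asymmetric likelihood-free hypothesis testing. arXiv:2610.29798, 2026.
\bibitem[Li and Yuan(2019)]{ly} T. Li and M. Yuan. On the optimality of Gaussian kernel based nonparametric tests against smooth alternatives. arXiv:1909.03302, 2019.
\bibitem[Shekhar et al.(2022)]{skr} S. Shekhar, I. Kim and A. Ramdas. A permutation-free kernel two-sample test. In \emph{NeurIPS}, 2022.
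\bibitem[van de Geer(2000)]{vdg} S. van de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.
\bibitem[van der Vaart and Wellner(1996)]{vw} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem[Ziv(1988)]{ziv} J. Ziv. On classification with empirically observed statistics and universal data compression. \emph{IEEE Transactions on Information Theory}, 34, 1988.
\end{thebibliography}

\appendix

\section{Properties of the Envelope}

Both lemmas use the classical construction of an Auerbach basis:
\begin{quote}
$(*)$ A nonempty compact set $\mathcal C\subset V$ contains at most $r$ elements such that every element of $\mathcal C$ is a linear combination of them with coefficients in $[-1,1]$.
\end{quote}
To see this, choose from $\mathcal C$ a basis of its span that has the largest absolute determinant, and apply Cramer's rule.

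\begin{proof}[Proof of Lemma \ref{le:env}]
Let $\mathcal C(v)$ be the set of $u$ that appear in \eqref{eq:env}. It is closed and bounded in $L_1(U)$, and hence compact. So $\Ecal_Uv$ is bounded and continuous. The set contains the constant $\tau$ and every $u\in V$ with $|u|\le v$, which proves (a).

By $(*)$, we have $\Ecal_Uv\le\sum_j|u_j|$ for at most $r$ elements $u_j\in\mathcal C(v)$. Hence $(\Ecal_Uv-rv)_+\le\sum_j(|u_j|-v)_+$, and (b) follows by integration.

For (c), if $u\in\mathcal C(v)$ then
$$
\int_U(|u|-\rho v')_+\le\int_U(|u|-v)_++\int_U(v-\rho v')_+\le\rho\tau|U|,
$$
so that $u/\rho\in\mathcal C(v')$.

For (d), write $\bar v=\Ecal_Uv$ and normalize $u\ne0$ so that $\int_Uu^2/\bar v=\tau|U|/r$. The inequality $|u|\le\bar v/(2r)+ru^2/(2\bar v)$ and part (b) give
$$
\int_U(|u|-v)_+\le\frac1{2r}\int_U(\bar v-rv)_++\frac r2\int_U\frac{u^2}{\bar v}\le\tau|U|.
$$
Thus $u\in\mathcal C(v)$ and $|u|\le\bar v$. The claim follows by homogeneity.
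\end{proof}

\section{Proof of Lemma \ref{le:pilot}}

Let $a=\tau|Q|$, so that $N_0a\ge1$ by (S1). Let $V_\tau$ be the feasible set in \eqref{eq:mle}, which contains $f^\circ$. For $u\in V_\tau$ define
$$
\varphi_u=\mathbf 1_Q\frac{u-f^\circ}{u+f^\circ},\qquad\Dcal(u)=\int_Q\frac{(u-f^\circ)^2}{u+f^\circ},\qquad\mathbb G(u)=\frac1{N_0}\sum_i\varphi_u(W_i)-\int\varphi_uf.
$$
We begin with the midpoint argument for maximum likelihood over convex classes \citep[see][]{vdg}. On the segment from $f^\circ$ to $\hat f$, the criterion \eqref{eq:mle} is concave and is largest at $\hat f$. Its derivative at the midpoint is therefore nonnegative, that is,
$$
\frac2{N_0}\sum_i\varphi_{\hat f}(W_i)\ge\int_Q(\hat f-f^\circ)=\Dcal(\hat f)+2\int\varphi_{\hat f}f^\circ.
$$
Since $|\varphi_u|\le1$ and $|f-f^\circ|\le3\tau$, it follows that
\begin{equation}\label{eq:basic}
aR_Q=\Dcal(\hat f)\le2\mathbb G(\hat f)+6a.
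\end{equation}

For $x\ge1$, let $V_{\tau,x}=\{u\in V_\tau:\Dcal(u)\le xa\}$. This set is closed, and it is bounded because $\Dcal(u)\ge\int_Q(u-3f^\circ)$. Applying $(*)$ to $V_{\tau,x}-f^\circ$, we obtain at most $r$ elements $u_j\in V_{\tau,x}$ such that
$$
|\varphi_u|\le\Psi:=\mathbf 1_Q\min\Big\{1,\sum_j|u_j-f^\circ|/f^\circ\Big\}\qquad\text{for all }u\in V_{\tau,x}.
$$
Treating the cases $|u-f^\circ|\le f^\circ$ and $|u-f^\circ|>f^\circ$ separately shows that
$$
f^\circ\min\{1,|u-f^\circ|/f^\circ\}^2\le3(u-f^\circ)^2/(u+f^\circ).
$$
As $f\le f^\circ$, we conclude that $\int\Psi^2f\le3r^2xa$.

We now use the following maximal inequality \citep[Theorems 2.6.7 and 2.14.1]{vw}. If $\mathcal F$ is a pointwise measurable VC-subgraph class with $|\varphi|\le\Psi$ for all $\varphi\in\mathcal F$, and the $W_i$ are independent and identically distributed, then
$$
\EE\sup_{\varphi\in\mathcal F}\Big|\sum_i\{\varphi(W_i)-\EE\varphi(W_i)\}\Big|^6\le C\,\EE\Big(\sum_i\Psi^2(W_i)\Big)^3,
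$$
where $C$ depends only on the VC index. The class $\{\varphi_u:u\in V_{\tau,x}\}$ is pointwise measurable, being continuously parametrized by a compact set. For $y\in Q$, the inequality $t<\varphi_u(y)$ is equivalent to
$$
(1-t)u(y)-(1+t)f^\circ(y)>0.
$$
The left side lies in a fixed space of functions of $(y,t)$ of dimension at most $r+1$, and outside $Q$ all the $\varphi_u$ vanish. So the VC index is bounded in terms of $r$.

A sum of independent $[0,1]$-valued variables with total mean $\mu$ has third moment at most $\mu+3\mu^2+\mu^3$. Here $\mu\le3r^2xaN_0$ and $xaN_0\ge1$. Hence
$$
\EE\sup_{u\in V_{\tau,x}}|\mathbb G(u)|^6\le C'(r)\,(xa/N_0)^3.
$$
If $x\ge24$ and $x/2<R_Q\le x$, then $\hat f\in V_{\tau,x}$, and \eqref{eq:basic} gives $\mathbb G(\hat f)\ge xa/8$. By Markov's inequality,
$$
\PP(x/2<R_Q\le x)\le8^6C'(r)(xaN_0)^{-3}\le8^6C'(r)x^{-3}.
$$
Summing over $x=24\cdot2^j$, $j\ge0$, yields
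$$
\EE R_Q^2\le12^2+8^6C'(r)\sum_{j\ge0}(24\cdot2^j)^{-1},
$$
which depends only on $r$. \qed

\end{document}
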